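# A Multipole Renormalization Group for One-Dimensional Fermion Systems: the Ground State Energy in Subpolynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a block renormalization group (RG) scheme with a proven error bound for the half-filled chain of spinless fermions with finite-range density interactions. It computes $b$ binary digits of the ground state energy per site in deterministic time $\exp(O(\sqrt b\,\log^{5/2}b))$, which is less than any power of the inverse error. Neither a gap nor an exact solution is needed. The only condition is that the energy has no singularity between the free point and the given coupling. By known results, this covers the conducting regime of the nearest-neighbour chain and all sufficiently weak finite-range interactions, integrable or not.

PACS: 71.10.Fd, 71.10.Pm, 05.10.Cc

Keywords: Real-space renormalization group, Fermion systems, Computational complexity.

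## 1 Introduction

Real-space RG methods estimate the ground state of a quantum chain by solving small blocks and discarding most of their states [1]. Their weak point is the boundary of the block. Langari and Karimipour [2] reduced its effect for spinless fermions by extracting the block states from a slightly larger superblock. They obtained the energy per site to about two per cent or better. Their scheme has no error bound, and its cost grows exponentially with the block size.

The density matrix RG [3] is far more accurate. On a gapless chain, however, the number of states it must keep is found to grow as a power of the inverse error $1/\epsilon$ [4]. Polynomial running times have been proved for gapped chains [5] and for impurity models [6], and RG schemes with error bounds exist for free fermions [7]. Diagrammatic Monte Carlo is expected to have polynomial cost when the series converges [8]. A rigorous $\tilde O(\epsilon^{-2})$ algorithm of this kind was given in [9], but for a range of couplings that in general shrinks to zero with the temperature. Subpolynomial times are known for chains at fixed positive temperature [10]. We know of no earlier proof of even a polynomial bound for generic weakly interacting gapless chains at zero temperature.

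In this paper we prove a subpolynomial bound for such chains. As in [2], we use blocks of odd size immersed in a larger system. Our blocks live in space and imaginary time, and they communicate through multipole moments that solve the free equation of motion. The moment of order $a$ is suppressed by $2^{-a}$. The Pauli principle then allows only about $\sqrt b$ particles to pass through a block at precision $2^{-b}$.

Several ingredients are borrowed. The block geometry is that of the fast multipole method [11]. Counting excitations in modes of decaying weight is familiar from impurity problems [12]. Our stability proof uses majorants for a flow equation [13] and the rectangle bookkeeping of the finite lattice method [14]. Choosing sparse cuts by averaging and inclusion–exclusion follows [15], and the analytic continuation follows [16].

## 2 The Model

In units where the hopping amplitude is $t=1/2$, we consider $H(\lambda)=H_0+\lambda V$ with

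$$H_0=\tfrac12\sum_x(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x),\qquad V=\sum_{r=1}^{\rho}G_r\sum_x(n_x-\tfrac12)(n_{x+r}-\tfrac12).\tag{1}$$

The model of [2] has $\rho=1$, $\lambda=1$ and $G_1=G/2t$. Let $e(\lambda)$ be the ground state energy per site of the infinite chain. We fix $\rho$ and a bound on the $|G_r|$. The letter $C$ denotes constants depending only on these, and $J$ is a large integer, the number of RG steps.

**Theorem 1.** *Let $G_r$ and $\lambda$ be rationals of $\mathrm{poly}(J)$ bits, with $|\lambda|\le J^{-17}$. Then $e(\lambda)$ can be computed with error $O(3^{-J}\log J)$ in $\exp(O(\sqrt J\log^2J))$ bit operations.*

**Theorem 2.** *Fix rational $G_r$, and suppose that $e(\lambda)$ is real analytic on an open interval containing $[0,1]$. Then a deterministic algorithm computes $e(1)$ to within $2^{-b}$ in*

$$\exp\big(O(\sqrt b\,\log^{5/2}b)\big)$$

*bit operations. If the energy is jointly analytic in the couplings near the segment from $0$ to $(G_1,\dots,G_\rho)$, the same bound holds for the correlations $\langle(n_x-\frac12)(n_{x+r}-\frac12)\rangle$, $1\le r\le\rho$, of any translation-invariant ground state.*

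Analyticity in $\lambda$ is known in two cases. We quote these results and do not use them in the proofs.

(i) For $\rho=1$ and $\lambda G_1=\cos\mu\in(-1,1)$, Yang and Yang [17] proved

$$e=\frac{\cos\mu}{4}-\sin\mu\int_0^\infty\frac{\sinh((\pi-\mu)y)}{\sinh(\pi y)\cosh(\mu y)}\,dy,$$

which is analytic in $\mu\in(0,\pi)$. This is the conducting regime studied in [2].

(ii) For every finite-range $V$, constructive RG gives a $\lambda_0>0$ such that $e(\lambda)$ is analytic for $|\lambda|<\lambda_0$; see [18] and the expositions [19]. Those works tune the chemical potential to fix the Fermi momentum. At half filling, electron–hole symmetry makes this tuning the subtraction of $\frac12$ in (1). Theorem 2 therefore applies to all sufficiently weak interactions, including those with no exact solution.

Section 3 decomposes the free propagator. Section 4 expresses $e(\lambda)$ through a convergent series, and Section 5 computes that series.

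## 3 Block Decomposition for Free Fermions

Write $c_x=(-i)^x(\gamma_{1x}+i\gamma_{2x})/2$, with Majorana operators satisfying $\gamma^2=1$. Then

$$n_x-\tfrac12=\tfrac i2\gamma_{1x}\gamma_{2x},\qquad H_0=\tfrac14\sum_{\sigma,x,y}h_{xy}\gamma_{\sigma x}\gamma_{\sigma y}.$$

The nonzero entries of $h$ are $h_{x,x+1}=-h_{x+1,x}=-i/2$, so $h$ acts as $\sin k$ in momentum space.

**step-1) The reference chain.** We replace $H_0$ by a nearby Hamiltonian whose propagator obeys a finite difference equation. Put

$$q=\lceil\log J\rceil,\qquad p(u)=\sum_{l\le q}\frac{(u/2)^l}{l!},\qquad \varepsilon(u)=\log\frac{p(u)}{p(-u)}.$$

The function $\varepsilon$ is odd and analytic for $|u|\le32$, where

$$|\varepsilon(u)-u|\le\varkappa|u|,\qquad \varkappa=C^q/q!.\tag{2}$$

Note that $\varkappa$ is smaller than any power of $1/J$.

Let $\tilde H(z)$ be $H_0$ with $h$ replaced by $\varepsilon(zh)$. The Hamiltonian $\tilde H=\tilde H(1)$ has the same Fermi sea $\Omega$ as $H_0$. Its energy per site is $\tilde e=-\frac1{2\pi}\int_0^\pi\varepsilon(\sin k)\,dk$.

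At $X=(x,\tau)\in\mathbb Z^2$, its time-ordered Majorana propagator is $\delta_{\sigma\sigma'}g(X)$, where

$$g(X)=g^+(X)-\theta(-\tau)K(X),\tag{3}$$

$$g^+(X)=\frac1\pi\int_0^\pi e^{ikx-\tau\varepsilon(\sin k)}dk,\qquad K(X)=\frac1\pi\int_{-\pi}^\pi e^{ikx-\tau\varepsilon(\sin k)}dk.$$

Here $\theta$ is the step function with $\theta(0)=\frac12$. The function $g$ is odd.

Call a function $f$ on a lattice square *on-shell* if

$$p(h)f(\cdot,\tau+1)=p(-h)f(\cdot,\tau)\tag{4}$$

wherever the stencil of this equation fits in the square. Such a function is determined by its bottom row and first $2q$ columns. On a square of side $R$, these functions therefore form a space of dimension at most $(2q+1)R$. Examples are

$$E_\omega(k;X)=\omega^xe^{i\omega kx-\tau\varepsilon(\sin k)},\qquad\omega=\pm1.$$

**step-2) Blocks and links.** A *block of level $j$* is a square $Q$ of $3^j\times3^j$ sites with centre $X_Q\in3^j\mathbb Z^2$. Its *parent* $\hat Q$ is the block of level $j+1$ that contains it. The *superblock* $B=I\times I$ is the level-$J$ block at the origin, of side $L=3^J$.

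Two level-$j$ blocks are *near* if $|X_Q-X_{Q'}|_\infty\le300\cdot3^j$. Near blocks have near parents. Two blocks are *linked* if their parents are near and either $j=0$ or the blocks themselves are not near. Every pair of sites of $B$ lies in exactly one linked pair of blocks, and each block is linked to at most $C$ others.

**step-3) A deformed propagator.** Let $X\in Q$ and $Y\in Q'$, with $Q,Q'$ linked at level $j$. If $j=0$, put $g_z(X,Y)=g(X-Y)$. Otherwise write

$$R=3^j,\qquad D=X_Q-X_{Q'},\qquad U=X-Y-D.$$

Let $s_D$ be the sign of $D_1$, taken to be $1$ if $D_1=0$. Let $\Gamma_\omega$ be the segment $k=s(\frac\pi2+i\omega s_D)$, $0\le s\le1$. If $D_2>0$, or if $D_2=0<D_1$, define

$$g_z(X,Y)=\sum_\omega\frac1\pi\int_{\Gamma_\omega}E_\omega(k;D)E_\omega(zk;U)\,dk\;-\;\delta_{D_2,0}\,z^R\,\theta(-U_2)K(D+U).\tag{5}$$

For the opposite orientation, set $g_z(Y,X)=-g_z(X,Y)$. We call the last term of (5) the *jump*.

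For $\alpha\in\mathbb N^2$ and $X\in Q$, let

$$\phi_{Q\omega\alpha}(X)=R^{-1/2}\omega^{x-x_Q}\big((X-X_Q)/R\big)^\alpha .$$

**Lemma 1.** *We have $g_1(X,Y)=g(X-Y)$, and both terms of (5) are on-shell in $X\in Q$. For $j\ge1$ and $|z|\le2$,*

$$g_z(X,Y)=\sum_{\omega,\alpha,\alpha'}c^{D}_{\omega\alpha\alpha'}\,\phi_{Q\omega\alpha}(X)\,\phi_{Q'\omega\alpha'}(Y),\qquad|c^D_{\omega\alpha\alpha'}|\le C\,2^{-|\alpha|-|\alpha'|}.\tag{6}$$

*The coefficients satisfy*

$$c^{-D}_{\omega\alpha\alpha'}=-c^{D}_{\omega\alpha'\alpha}=-(-1)^{|\alpha|+|\alpha'|}c^D_{\omega\alpha\alpha'}.\tag{7}$$

*Proof.* Deform the contour of $g^+$ to the broken line through $\frac\pi2+is_D$, and substitute $k\to\pi-k$ in its second half. This gives the first term of (5) at $z=1$. If $D_2>0$, the time difference of $X$ and $Y$ is positive. Hence (3) gives $g_1=g$.

The first term of (5) is a superposition of on-shell functions. Since $K(x,0)=2\delta_{x0}$, the function $\theta(-\tau)K$ violates (4) only for $|x|\le q$. When $D_2=0$, the site $Y$ lies outside the columns of $Q$, so the jump is on-shell too.

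To prove (6), we write (5) as $\sum_\omega\omega^{U_1}F_{D\omega}(U)$ with $F_{D\omega}$ entire, and bound $F_{D\omega}$ for complex $|U|_\infty\le4R$. On $\Gamma_\omega$ we have $\mathrm{Re}\sin k\ge s$ and $|\sin k|\le3.2\,s$. Thus (2) gives

$$|E_\omega(k;D)|\le e^{-s|D|_\infty/2}.\tag{8}$$

The exponent of $E_\omega(zk;U)$ has modulus at most $30s|U|_\infty$. Since $|D|_\infty>300R$, the integral is at most $C/R$.

In the jump, move the contour of $K$ to $\mathrm{Im}\,k=s_D$. This gives an entire extension bounded by $2e^{-|D_1|+21R}$. Replace $\theta(-U_2)$ by its interpolation polynomial at the integers $-R,\dots,R$. By Lagrange's formula, this polynomial is at most $(10R)^{2R}/(2R)!\le(5e)^{2R}$. The extended jump is therefore at most $e^{-R}$, and we include it in $F_{D+}$.

Thus $|F_{D\omega}|\le C/R$. Cauchy's estimate in the variables $(X-X_Q)/R$ and $(Y-X_{Q'})/R$, on the polydisc of radius $2$, gives (6). For the opposite orientation we take $F_{-D,\omega}(U)=-F_{D\omega}(-U)$, which gives (7). ∎

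## 4 The Interacting Fermion System

A subscript $I$ on a Hamiltonian means that only the terms supported in $I$ are kept. The *symbol* $\mathrm{sym}(O)$ of an operator is obtained by expanding $O$ in products of distinct $\gamma$'s and replacing each $\gamma$ by a Grassmann variable $\psi$. Left multiplication by $\gamma$ acts on symbols as $\psi+\partial/\partial\psi$.

**step-4) The superblock amplitude.** Define

$$W_I(z)=e^{\tilde H_I(z)/2}e^{-zH_I}e^{\tilde H_I(z)/2},\qquad Z(z)=\int d\mu_{g_z}(\psi)\prod_{\tau\in I}\mathrm{sym}(W_I(z))\big(\psi(\cdot,\tau)\big).\tag{9}$$

Here $d\mu_{g_z}$ is the Grassmann Gaussian integral on $B$ with covariance $\delta_{\sigma\sigma'}g_z$. The function $Z$ is analytic for $|z|\le2$, and $Z(0)=1$.

Let $O,O'$ be operators on $I$ of equal fermion parity. Write $Z[O,O']$ for $Z(1)$ with its top and bottom factors replaced by their symbols.

**Lemma 2.** *If $|\lambda|\le J^{-17}$ and $|z|\le2$, then*

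$$e^{-CL^2}\le|Z(z)|\le e^{CL^2},\qquad |Z[O,O']|\le e^{CL\log J}\|O\|\,\|O'\|\,|Z(1)|.$$

*Proof.* Truncate (6) to $|\alpha|,|\alpha'|\le A$. All bounds will be uniform in $A$, and we let $A\to\infty$ at the end.

*(a) The RG map.* Give each block Grassmann generators $\Psi_{Q\sigma\omega\alpha}$, $|\alpha|\le A$, and put $\psi_\sigma(X)=\Psi_{X\sigma+0}+\Psi_{X\sigma-0}$. Let $\Delta_j$ be the Grassmann Laplacian that contracts generators of linked level-$j$ blocks with the coefficients $c$. At level $0$ it contracts only the generators with $\omega=+$ and $\alpha=0$, with coefficient $g$.

If $X_Q=X_{\hat Q}+3^j\delta$ with $\delta\in\{-1,0,1\}^2$, define the substitution

$$S\Psi_{Q\sigma\omega\beta}=3^{-1/2}\omega^{\delta_1}\sum_{\alpha\ge\beta}\binom\alpha\beta3^{-|\alpha|}\delta^{\alpha-\beta}\,\Psi_{\hat Q\sigma\omega\alpha}.\tag{10}$$

These are the coefficients that expand $\phi_{\hat Q\omega\alpha}$ in the $\phi_{Q\omega\beta}$. By the addition rule for covariances, $Z$ is the constant term of $e^{\Delta_{J-1}}S\cdots Se^{\Delta_0}$ applied to the integrand.

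We write the integrand at each stage as $\exp\sum_{\mathcal R\subset B}\Phi_{\mathcal R}$. Here $\mathcal R$ runs over rectangles of blocks, and $\Phi_{\mathcal R}$ is an even polynomial in the generators of $\mathcal R$. We define $\Phi_{\mathcal R}$ for all rectangles in the plane with sides at most those of $B$.

A product of terms is assigned to the smallest rectangle containing all their rectangles. Under $S$, a term on $\mathcal R$ is assigned to the rectangle $\hat{\mathcal R}$ of parents.

For a rectangle of $a\times a'$ blocks, put $\ell=a+a'-2$ and $w=\max(1,\ell)$. Give a generator the weight

$$r_\alpha=\zeta\,J^{-\min(|\alpha|,3)},$$

and give a monomial $\mathfrak m$ the product $r(\mathfrak m)$ of the weights of its generators. For $l=0,1,2$ define

$$N_l=\sum_{[\mathcal R,\mathfrak m]}(\deg\mathfrak m)^l\,w(\mathcal R)\,r(\mathfrak m)\,\sup|\Phi_{\mathcal R,\mathfrak m}|,\tag{11}$$

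with $0^0=1$. The sum runs over classes of pairs under block translations, and the supremum is over the coefficients in a class.

We start at $\zeta=CJ^4$ and lower $\zeta$ by a bounded factor in total, so that $\zeta\ge J^4$ throughout. Lowering $\zeta$ at logarithmic rate $\xi$ adds $-\xi N_{l+1}$ to $\dot N_l$. Dots denote upper derivatives. The flows below are finite systems of polynomial differential equations, so a bound on $N_0$ guarantees that their solutions exist.

*(b) One row.* In the interaction picture of $zH_{0,I}$, the operator $W_I$ is a time-ordered exponential over $0\le s\le2$. Its generator $\mathcal A(s)$ is either $-z\lambda V_I$ or $\tilde H_I(z)-zH_{0,I}$, conjugated by $e^{\vartheta zH_{0,I}}$ with $|\vartheta|\le\frac12$.

Expand the conjugation in walks, and assign each term to the interval spanned by its walks and original support. The terms are then independent of $I$ and have degree at most four. By (2) and Cauchy's estimate, their coefficients, weighted by $w$, sum to at most $C(|\lambda|+\varkappa)$ per site.

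The logarithm of the symbol obeys

$$\partial_s\Phi=e^{-\Phi}\mathcal A(\psi+\partial_\psi)\,e^{\Phi}.$$

Each term on the right contains at most four differentiated factors of $\Phi$. For each such factor, at most $\deg\mathfrak m$ translates of a monomial $\mathfrak m$ contain the generator being differentiated. Give $\psi$ the weight $2\zeta$. Then

$$\dot N_0\le\eta(1+N_1)^4,\qquad\dot N_1\le\eta(1+N_1)^3(1+N_1+N_2),$$

where $\eta=C\zeta^4(|\lambda|+\varkappa)=O(1/J)$. Lowering $\zeta$ at rate $1$ absorbs the $N_2$ term. At $s=2$ we obtain $N_0,N_1\le\frac14$.

*(c) Contraction.* For $e^{s\Delta_j}$, $0\le s\le1$, the flow is

$$\partial_s\Phi=\Delta_j\Phi+\tfrac12\sum_{\mu,\nu}\pm\, c_{\mu\nu}\,\partial_\mu\Phi\,\partial_\nu\Phi.$$

Let $\bar c$ be the supremum of $|c|$ over translations. By (6),

$$\kappa:=\sup_\mu\sum_\nu\frac{\bar c_{\mu\nu}}{r_\mu r_\nu}\le CJ^{-2}.$$

The generators in a monomial are distinct, so the linear term contributes at most $\kappa N_{l+1}$ to $\dot N_l$. In the quadratic term, the joint rectangle has $w\le Cw_1w_2$, because links have bounded length. Therefore

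$$\dot N_0\le C\kappa N_1(1+N_1),\qquad\dot N_1\le C\kappa N_2(1+N_1).$$

As long as $N_1\le1$, lowering $\zeta$ at rate $2C\kappa$ keeps both norms from increasing.

*(d) Symmetry.* The linear anti-automorphism $\gamma_{\sigma x}\mapsto\gamma_{\sigma,-x}$ maps $W_I$ to $W_{-I}$. On even symbols it acts as $\psi_x\mapsto i\psi_{-x}$. By Möbius inversion over intervals, the initial family $\Phi$ is invariant under

$$\Psi_{Q\sigma\omega\alpha}\mapsto i(-1)^{|\alpha|}\Psi_{-Q,\sigma\omega\alpha},\qquad \mathcal R\mapsto-\mathcal R.$$

This map commutes with $\Delta_j$ by (7), and with $S$ by (10). After each substitution, the family is also invariant under translations by the new blocks.

A product of two $\alpha=0$ generators on the central block changes sign under the map. Hence *the term $\Phi_{\{Q\}}$ of a single block contains no such product*.

*(e) Substitution.* We have $\sum_\alpha\binom\alpha\beta3^{-|\alpha|}=\frac94\,2^{-|\beta|}$. For $|\beta|\le2$, the terms of (10) with $\alpha\ne\beta$ gain a factor $1/J$ in weight. For $|\beta|\ge3$, the sum is below $\frac13$. So $S$ multiplies the weight of a generator by at most

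$$3^{-1/2}(1+4/J)\quad\text{if }\beta=0,\qquad\qquad3^{-3/2}(1+4/J)\quad\text{if }\beta\ne0.$$

Each translation class splits into nine, and $w(\hat{\mathcal R})\le w(\mathcal R)$. The factor nine is therefore compensated in monomials of degree at least four, and in quadratic monomials with some $\beta\neq0$.

It remains to treat quadratic monomials in which both labels vanish. The part of the image in which both labels still vanish has weight $r(\mathfrak m)/3$. By (d), it may be dropped when $\ell(\hat{\mathcal R})=0$. Each interior grid line of $\mathcal R$ is a parent boundary for one third of the translates. So $\ell(\hat{\mathcal R})$ sums to $3\ell(\mathcal R)$ over the nine translates, and this part contributes at most $w(\mathcal R)r(\mathfrak m)$. The rest contributes at most $72\,w(\mathcal R)r(\mathfrak m)/J$.

Thus $N_1$ does not increase under $S$ if we divide $\zeta$ by $1+36/J$. The new $N_0$ is at most $9N_0+1$.

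*(f) Conclusion.* After $J$ steps, $\zeta$ has dropped by a bounded factor, $N_1\le1$, and $N_0\le CL^2$. Hence $Z$ is the exponential of a number of modulus at most $CL^2$.

Now let $\mathfrak m$ be a nonconstant even monomial in the $\psi$'s of the top and bottom rows. Add $\epsilon\mathfrak m$ to $\Phi_B$ after (b). For $|\epsilon|\le\epsilon_0=e^{-CL\log J}$, this changes the norms by less than $\frac14$. It affects no other rectangle, so (d) is unchanged.

If $Z_{\mathfrak m}$ is the integral with $\mathfrak m$ inserted, it follows that $Z+\epsilon Z_{\mathfrak m}\ne0$ on this disc. Hence $|Z_{\mathfrak m}|\le|Z|/\epsilon_0$. By (b), the inverse of $\mathrm{sym}(W_I)$ has coefficient sum at most $e^L$. The coefficient sum of $\mathrm{sym}(O)$ is at most $4^L\|O\|$. Expanding the two modified rows in monomials gives the second bound. ∎

**Lemma 3.** *For real $|\lambda|\le J^{-17}$, we have $Z(1)>0$ and*

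$$\big|\log Z(1)+L^2(e(\lambda)-\tilde e)\big|\le CL\log J.$$

*Proof.* Put the reference Hamiltonian on a long antiperiodic ring of even length and subtract its ground state energy. Call the result $\hat H$. All constants are uniform in the length of the ring, which is sent to infinity at the end. Let

$$v=e^{-H_I/2}e^{\tilde H_I/2},\qquad T=ve^{-\hat H}v^\dagger.$$

Then $W_I(1)=v^\dagger v$ and $\|v\|\le e^{CL}$. By Wick's theorem, $Z(1)$ is the limit of $\langle\Omega|v^\dagger T^{L-1}v|\Omega\rangle\ge0$.

Write $\hat H=\tilde H_I+H_{\rm out}+H_\partial$. Here $H_{\rm out}$ acts outside $I$, and $H_\partial$ is quadratic with coefficient sum at most $C$. The one-particle matrices have bounded row sums. The Dyson series therefore bounds both $e^{-\hat H/2}e^{(\tilde H_I+H_{\rm out})/2}$ and its inverse by $C$. Hence

$$C^{-1}e^{-H'}\le T\le Ce^{-H'},\qquad H'=H_I+H_{\rm out}.$$

Cutting any of these chains changes its lowest eigenvalue by $O(1)$. So the lowest eigenvalue of $H'$ is $E'=L(e(\lambda)-\tilde e)+O(1)$. This gives $Z(1)\le e^{CL-(L-1)E'}$.

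For the lower bound, let $\varphi$ be a ground state of $H_I$ of definite parity. Let $O_\nu=|\varphi\rangle\langle\nu|$, where $\nu$ runs over the $2^L$ occupation states of $I$. The state $\varrho=\sum_\nu O_\nu|\Omega\rangle\langle\Omega|O_\nu^\dagger$ agrees with $\varphi$ on $I$ and with $\Omega$ on even operators outside $I$. Thus $\mathrm{tr}\,\varrho H'\le E'+C$. Jensen's inequality, used twice, gives

$$\mathrm{tr}\,\varrho\, T^{L-1}\ge(\mathrm{tr}\,\varrho\, T)^{L-1}\ge e^{-CL-(L-1)E'}.$$

The left side tends to $\sum_\nu Z[O_\nu^\dagger v,v^\dagger O_\nu]$, which is at most $e^{CL\log J}Z(1)$ by Lemma 2. ∎

Write $\log Z(z)=\sum_{l\ge1}a_lz^l$. Lemma 2 and the Borel–Carathéodory inequality give $|a_l|\le CL^22^{-l}$. With $P=2J$, Lemma 3 becomes

$$e(\lambda)=\tilde e-L^{-2}\sum_{l\le P}a_l+O(3^{-J}\log J).\tag{12}$$

## 5 Evaluation of the Superblock

It remains to compute $Z(z)$ modulo $z^{P+1}$.

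**step-5) A network of bonds.** Each of the three exponents in $W_I$ is a sum of two-site terms $\mathcal A_t=O(z)$. Replace its exponential by $\big(\prod_t(1+\mathcal A_t/M)\big)^M$, with the factors ordered by left endpoint and then by type. We call these factors *gates*.

In $M\log\prod_t(1+\mathcal A_t/M)$, a product of $d$ terms carries the factor $M^{1-d}$. So the coefficients of $Z$ up to order $P$ are polynomials of degree at most $P$ in $1/M$. Their values at $1/M=0$ are the ones we need. It suffices to treat $M=1,\dots,P+1$ and interpolate.

For the propagator we now use the on-shell modes $u_{Q\omega a}(X)=[k^a]E_\omega(k;X-X_Q)$, $0\le a\le P$. On $Q$ they satisfy

$$u_{\hat Q\omega a}=\sum_{a'\le a}\big([k^{a-a'}]E_\omega(k;X_Q-X_{\hat Q})\big)\,u_{Q\omega a'}.\tag{13}$$

In the first term of (5), the coefficient of $u_{Q\omega a}(X)\,u_{Q'\omega a'}(Y)$ is

$$z^{a+a'}\,\frac{(-1)^{a'}}{\pi}\int_{\Gamma_\omega}k^{a+a'}E_\omega(k;D)\,dk.\tag{14}$$

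The *nodes* of the network are the blocks of levels $0,\dots,J-1$, each placed at its centre. They carry Grassmann generators with the following pairings.

- A block of level at least $1$ has *ports* $\mu=(Q,\sigma,\omega,a)$. Each has generators $\psi_\mu,\bar\psi_\mu$, with $\langle\bar\psi_\mu\psi_\mu\rangle=1$.
- A site has two ports $\mu=(X,\sigma)$. Each has a generator $\bar\psi_\mu$, and one generator $\chi$ for every occurrence of $\gamma_{\sigma x}$ in a gate of its row. Within the port, $\langle\bar\psi_\mu\chi\rangle=1$. Also $\langle\chi\chi'\rangle=1$ if $\chi$ stands to the left of $\chi'$ in the operator product.

All pairings not fixed by these rules and antisymmetry vanish. We extend $\langle\cdot\rangle$ by Wick's rule. A *bond* is an even monomial joining two nodes, and there are four kinds.

1. A *gate bond* is the nontrivial term of a gate, with each $\gamma$ replaced by its $\chi$.
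2. A *tree bond* is $\psi_\nu\bar\psi_\mu$, from a port $\mu$ to a port $\nu$ of the parent, with the coefficient in (13). From a site, the coefficient is $u_{\hat X\omega a}(X)$.
3. A *line* is $\bar\psi_\nu\bar\psi_\mu$ between linked blocks, with coefficient (14), or $g$ at level $0$.
4. A *jump bond* is $\bar\psi_\nu\bar\psi_\mu$ between sites, with the jump as coefficient.

The last three kinds are quadratic and preserve $\sigma$. Tree bonds and lines also preserve $\omega$. The quadratic bonds form no closed Wick loops, because tree bonds strictly raise the level. They form paths that climb from a $\chi$, cross one line or jump bond, and descend to another $\chi$. By (13) and (14), these paths sum to $g_z$. The on-site pairings produce the symbols. Hence

$$Z=\Big\langle\prod_{\mathfrak b}(1+\mathfrak b)\Big\rangle\pmod{z^{P+1}},\tag{15}$$

where the product is over the bonds inside $B$.

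The *level* of a bond is the lower level of its two ends. Call a set of bonds *admissible* if its term in (15) is nonzero modulo $z^{P+1}$. An admissible set has two properties.

**(A)** It has at most $P$ gates and $2P$ paths. Its gate and jump bonds have total length at most $CP$. This holds because each such bond has $z$-order at least $1$ and at least a constant times its length.

**(B)** At most $C\sqrt{NP}$ of its lines and tree bonds end on any $N$ blocks of one level.

To prove (B), note that each port is used by at most one path, since its generators are nilpotent. Labels $a$ do not decrease as a path climbs. By (14), the labels used at one level therefore sum to at most $P$. For every integer $a_0\ge1$, the $N$ blocks thus contain at most $4Na_0+P/a_0$ used ports. Take $a_0=\lceil\sqrt{P/N}\,\rceil$ if $N\le P$, and use (A) otherwise.

**step-6) Cutting and gluing.** The *table* of a set of nodes is indexed by sets $E$ of bonds leaving it. Its entries are

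$$\Big\langle\mathfrak m_E\prod_{\mathfrak b\text{ inside}}(1+\mathfrak b)\Big\rangle,$$

where $\mathfrak m_E$ is the product, in a fixed order, of the inner halves of the bonds in $E$. Different nodes are unpaired. So two tables are *glued* by summing over the bonds joining them, with the bond coefficients and the sign of reordering.

Choose the least integers $\nu$ and $j_0$ with $3^\nu\ge C_1P$ and $3^{j_0}\ge\sqrt P$. Put $m=C_2\sqrt P\log P$ and $j_-=\max(j-\nu,0)$. The constants $C_1$ and then $C_2$ are taken large.

A *region* $(\mathcal R,j)$ consists of the nodes of level at most $j$ with centres in $\mathcal R$. Here $\mathcal R$ is a rectangle made of level-$j_-$ blocks, with sides at most $3^{j+1}$. The full network is $(B,J-1)$.

A *cut* is a horizontal or vertical straight line along the boundaries of level-$j_-$ blocks. A *window* is a group of $3^{j-1-j_-}$ consecutive parallel cuts. Given a set of bonds, consider those that have an end in the region and cross a given cut. The cut is *good* if there are at most $m$ of them and all have level at least $j_-$.

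**Lemma 4.** *For an admissible set and $j>j_0$, every window contains a good cut.*

*Proof.* Suppose first that $j_->0$. Tree bonds below level $j_-$ cross no cut. By (A), the remaining bonds below that level cross at most $CP$ cuts in total. The window has $3^{\nu-1}$ cuts, so they spoil at most a quarter of them. If $j_-=0$, there are no bonds below level $j_-$.

Now let $j_-\le i\le j$. The relevant lines and tree bonds of level $i$ end on $O(9^{j-i})$ blocks of that level. By (B), there are at most $C3^{j-i}\sqrt P$ of them. Each crosses a fraction at most $C3^{i-j}$ of the window, so each level contributes at most $C\sqrt P$ to the mean crossing number.

If $j_-=0$, gate and jump bonds add at most $CP/3^{j-1}\le C\sqrt P$ to this mean. Summing over the $O(\log P)$ levels gives a mean of at most $m/4$. So at most a quarter of the cuts are crossed more than $m$ times. ∎

For $j>j_0$, group the vertical cuts inside $\mathcal R$ into $n_w$ consecutive windows, ignoring a last incomplete group. Lemma 4 gives, for every admissible set,

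$$1=\prod_{\text{windows}}\Big(1-\prod_{c}\big(1-\mathbf 1[c\text{ good}]\big)\Big)=\sum_\Sigma(-1)^{|\Sigma|+n_w}\prod_{c\in\Sigma}\mathbf 1[c\text{ good}].\tag{16}$$

Here $c$ runs over the cuts of a window, and $\Sigma$ over the sets of these cuts that meet every window. Insert (16) into the table. Each $\Sigma$ divides $\mathcal R$ into slabs of width at most $2\cdot3^{j-1}$.

The sum over $\Sigma$ is done from left to right. Fix the boundary set $E$ of the region. For each cut $c$, store the signed sum of the tables to its left, over all partial sets $\Sigma$ ending at $c$. The next stored table is obtained by gluing on one slab and summing over the previous cut. Whether $c$ is good can be read from $E$ and the index of the stored table.

Treat each slab in the same way with horizontal cuts. Each resulting piece $\mathcal R'$ has sides below $3^j$, so it contains at most one node of level $j$. We glue that node to the table of $(\mathcal R',j-1)$ and recurse. The recursion stops at level $j_0$.

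In a table of level $j$, we store only the sets $E$ of at most $5m$ bonds, all of level at least $j_-$. This loses nothing for admissible sets. Indeed, each side of a rectangle lies on the boundary of $B$ or on a good cut of an enclosing region. The only other outgoing bonds are tree bonds from $O(1)$ blocks of level $j$, and (B) bounds their number. It also bounds the bonds at a single node.

The output is a sum of the terms of (15) with integer multiplicities. By (16) and induction, every admissible set has multiplicity one. All other terms vanish modulo $z^{P+1}$, so the output is $Z$.

Only $\mathrm{poly}(P)$ bonds of level at least $j_-$ touch a region. A table therefore has at most

$$P^{O(m)}=\exp\big(O(\sqrt P\log^2P)\big)\tag{17}$$

entries, and gluing has a cost of the same form.

Finally, extend the network periodically to the plane. Lines and tree bonds of level $i$ have period $3^{i+1}$. Jump bonds have period at most $3P$, since only $R\le P$ matters in (5). The recursion for $(\mathcal R,j)$ thus depends on $\mathcal R$ only modulo $3^{j+\nu}\mathbb Z^2$. So there are only $\mathrm{poly}(P)$ distinct tables over all levels, although $B$ is exponentially large.

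**step-7) The smallest regions.** A region of level $j_0$ has sides $O(\sqrt P)$. Each entry of its table is a polynomial in $z$ of degree $\mathrm{poly}(P)$, so it suffices to evaluate it at $\mathrm{poly}(P)$ integers $z$.

By Wick's theorem, absorb the internal quadratic bonds into the pairing. What remains is the expectation of $\mathfrak m_E$ times the internal gates. Order the generators with $\mathfrak m_E$ first, followed by the gates row by row, in operator order.

We claim that the pairing between any initial segment and the rest has rank $O(\sqrt P\log^2P)$. There are three contributions.

- The generators of $\mathfrak m_E$ contribute $O(m)$.
- The row in which the split occurs contributes $O(\sqrt P)$. There, the pairing across the split depends only on the sites and flavours.
- The remaining part connects sites on opposite sides of that row. At level $i\le j_0$, only $O(\sqrt P/3^i)$ linked pairs contribute. By Lemma 1 and the dimension count in step-1, each has rank $O(q3^i)$. Omitting the nodes outside the region only multiplies its two terms by diagonal matrices of zeros and ones. Links above level $j_0$ are too long to contribute. The total is $O(q\sqrt P\log P)$.

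Since $q=O(\log P)$, this proves the claim.

Now process the factors in order, performing all contractions among the generators already processed. The partial result matters only through its pairing with later generators. We may therefore quotient the span of the processed generators by the vectors that pair to zero with all later ones. The partial result then lies in the exterior algebra of a space of dimension $O(\sqrt P\log^2P)$. Adding one gate and passing to the next quotient costs at most (17), and there are $\mathrm{poly}(P)$ gates.

**step-8) Precision.** Gate and tree coefficients lie in $\mathbb Q(i)$ and are kept exact.

The numbers $\tilde e$, (14), and the required values of $g$ and $K$ can be found to $\mathrm{poly}(P)$ bits in time $\mathrm{poly}(P)$ by integrating Taylor series. For large $D$, the bound (8) allows us to restrict (14) to $s\le\mathrm{poly}(P)/|D|_\infty$.

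Line coefficients may be rounded freely, because the modes $u$ remain exactly on-shell. For a jump, we round its values on the bottom row and first $2q$ columns of $Q$, and extend them by (4). This preserves the rank bound. It loses only $\mathrm{poly}(P)$ bits, since $R\le P$.

The $a_l$ with $l\le P$ are polynomials of degree $O(P)$ in the rounded numbers, with coefficient sum $2^{\mathrm{poly}(P)}$. So $\mathrm{poly}(P)$ input bits suffice.

After rounding, all bond coefficients lie in $\mathbb Z[i,1/N][z]$ for an integer $N$ of $\mathrm{poly}(P)$ bits. Step-7 is exact linear algebra on numbers of polynomial length. Step-6 uses only ring operations, and its final answer has polynomial length. It can therefore be carried out modulo $N^l+1$ for a suitable $l=\mathrm{poly}(P)$.

*Proof of Theorem 1.* Steps 5–8 give $a_1,\dots,a_P$ in time (17), with $P=2J$. Now apply (12). ∎

*Proof of Theorem 2.* The function $e$ extends to a bounded holomorphic function on a neighbourhood of $[0,1]$. By [16, Lemma 2.2.3], there are a real polynomial $\varphi$ and a number $\beta>1$ such that $\varphi(0)=0$, $\varphi(1)=1$, and $\varphi$ maps the disc $|u|\le\beta$ into this neighbourhood. A small perturbation makes $\varphi$ rational. It is fixed once for the given couplings.

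Interpolate $f=e\circ\varphi$ at $u_i=i\delta$, $i=1,\dots,N$. Take $1/\delta$ to be an integer of order $NJ^{17}$, large enough that $|\varphi(u_i)|\le J^{-17}$. By Hermite's formula, the interpolation error at $u=1$ is

$$\left|\frac1{2\pi i}\oint_{|u|=\beta}\frac{f(u)}{u-1}\prod_i\frac{1-u_i}{u-u_i}\,du\right|=O\big((\beta-N\delta)^{-N}\big).$$

This is below $2^{-b-1}$ for some $N=O(b)$.

Errors in the values $f(u_i)$ are amplified by at most $(2/\delta)^N$. Theorem 1 supplies these values with error $O(3^{-J}\log J)$. So a sufficiently large $J=O(b\log b)$ gives total error $2^{-b}$, and the running time is as stated.

Under joint analyticity, the same $\varphi$ and constants work for all nearby couplings. By the variational principle, the correlation at distance $r$ equals $\partial e/\partial G_r$. A difference quotient with step $2^{-O(b)}$, using energies to $O(b)$ bits, computes it. ∎

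## 6 Conclusions

We have given a block RG for the half-filled spinless chain that reaches any error $\epsilon$ in time $\epsilon^{-o(1)}$. Odd block sizes preserve the reflection that removes the only relevant terms of the flow. The equation of motion and the Pauli principle limit the information exchanged between blocks. Analytic continuation then carries the result from very weak coupling to every coupling reached without a singularity.

For the nearest-neighbour chain, the Bethe ansatz formula remains the faster way to obtain the energy. The gain is for the longer-range interactions, where no such formula is known.

The result is asymptotic. The constants are far too large for practical use, and no numerical tests are reported. The proof does not cover the transition point, other fillings, or correlations at distances growing with $b$. We also do not know whether the exponent $1/2$ is optimal.
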